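\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Courant-sharp eigenvalues of the three-dimensional square torus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of C.~L\'ena (2016): on the flat torus $(\RR/\ZZ)^3$, equality in Courant's nodal domain theorem occurs for the eigenvalues $0$ and $4\pi^2$ and for no others. The original proof depends on a theorem of L.~Hauswirth, J.~P\'erez, P.~Romon and A.~Ros (2004) about isoperimetric regions in $(\RR/\ZZ)^2\times\RR$. We show that the classical Faber--Krahn inequality in $\RR^3$ is enough. It passes to the torus when we multiply by a product of three sines and average over translations, following an idea of E.~H.~Lieb (1983).
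\end{abstract}

\section{Introduction}

R.~Courant proved in \cite{Cou23} that the number of nodal domains of a Laplace eigenfunction cannot exceed the index of its eigenvalue. This bound is attained for only finitely many eigenvalues, as was shown by {\AA}.~Pleijel \cite{Ple56} for planar domains with the Dirichlet condition, and by P.~B\'erard and D.~Meyer \cite{BerMey82} for closed manifolds of dimension at least two. The cases of equality produce spectral minimal partitions \cite{HelHofTer09}, and they have been listed in several examples, among them the square \cite{Ple56,BerHel15}, the two-dimensional square torus \cite{Len15} and the cube \cite{HelKiw15}. The three-dimensional square torus was treated by C.~L\'ena in \cite{Len16}. Our purpose is to simplify the proof of his result.

We begin with the notation. For a closed connected Riemannian manifold $M$, let $0=\lambda_1(M)<\lambda_2(M)\le\cdots$ be the eigenvalues of $-\Delta$, repeated according to multiplicity. The \emph{nodal domains} of a real eigenfunction $u$ are the connected components of $\{u\neq0\}$, and $\nu(u)$ is their number. We use Courant's theorem in the following form (see \cite{Cou23,BerMey82}).

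\begin{thm}[Courant]\label{thmCourant}
If $u$ is a real eigenfunction associated with $\lambda_k(M)$, then $\nu(u)\le k$.
\end{thm}

Let $\TT^3=(\RR/\ZZ)^3$, with its flat metric. We identify functions on $\TT^3$ with periodic functions on $\RR^3$, and we write $|D|$ for the volume of a set $D$. The functions $e_m(x)=e^{2\pi i\,m\cdot x}$, $m\in\ZZ^3$, form an orthonormal basis of complex eigenfunctions, with eigenvalues $4\pi^2|m|^2$. Each eigenvalue is therefore of the form $4\pi^2n$ with $n$ an integer, and the first index at which it appears is
\[
\kappa(4\pi^2n)=N(n)+1\,,\qquad\text{where}\quad N(n):=\sharp\{m\in\ZZ^3\,:\,|m|^2<n\}\,.
\]
An eigenvalue $\lambda$ is called \emph{Courant-sharp} when $\nu(u)=\kappa(\lambda)$ for one of its real eigenfunctions $u$.

\begin{thm}[L\'ena]\label{thmMain}
An eigenvalue of $\TT^3$ is Courant-sharp if and only if it is $0=\lambda_1(\TT^3)$ or $4\pi^2=\lambda_2(\TT^3)=\dots=\lambda_7(\TT^3)$.
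\end{thm}

As in \cite{Len16}, we follow Pleijel and compare a lower bound on the volume of nodal domains with a lower bound on $N$. The difficulty is that a nodal domain may wind around the torus, so that the Euclidean Faber--Krahn inequality does not apply to it directly. L\'ena starts from the solution of the isoperimetric problem in $\TT^2\times\RR$ for volumes up to $4\pi/81$ \cite[Theorem 18]{HPRR04}, which rests on the theory of constant mean curvature surfaces. He deduces an isoperimetric inequality in $\TT^3$ by cutting along a suitable plane, and then symmetrizes level sets. A solution of the isoperimetric problem in $\TT^3$ itself has recently been announced \cite{OAI26}; using it would shorten this route, at the price of a still stronger geometric input.

We need no isoperimetric result on a periodic space. In Section \ref{secFK}, one application of Fubini's theorem transfers the Euclidean Faber--Krahn inequality to the torus, with no restriction on the volume. This is the main simplification. The remaining steps are shorter versions of those in \cite{Len16}, and we prove them in full. We count lattice points in Section \ref{secCount} and rule out all $n\ge3$ in Section \ref{secReduc}, where four numerical comparisons replace the table of the first $305$ eigenvalues. In Section \ref{secQuot}, we rule out $n=2$ by applying Theorem \ref{thmCourant} to a quotient of $\TT^3$.

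\section{A Faber--Krahn-type inequality by averaging}
\label{secFK}

We recall the classical inequality (see \cite[III.3]{Cha01} or \cite[Theorem 3.2.1]{Hen06}). The constant below is the first Dirichlet eigenvalue of a ball of volume $|\Omega|$.

\begin{thm}[Faber--Krahn]\label{thmFK}
Let $\Omega\subset\RR^3$ be open, bounded and non-empty. For every $f\in H^1_0(\Omega)$, and in particular for every Lipschitz function $f$ on $\RR^3$ which vanishes outside $\Omega$,
\[
\pi^2\left(\frac{4\pi}{3|\Omega|}\right)^{\frac23}\int f^2\le\int|\nabla f|^2\,.
\]
\end{thm}

On the torus, the same inequality holds with one additional term.

\begin{prop}\label{propFK}
Let $D\subset\TT^3$ be open and non-empty, and let $v$ be a Lipschitz function on $\TT^3$ which vanishes outside $D$. Then
\begin{equation}\label{eqFK}
\pi^2\left(\frac{4\pi}{3|D|}\right)^{\frac23}\int_{\TT^3}v^2\le\int_{\TT^3}|\nabla v|^2+3\pi^2\int_{\TT^3}v^2\,.
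\end{equation}
\end{prop}

\begin{proof}
Let $Q=(0,1)^3$. We set $\chi(x)=\sqrt8\,\sin(\pi x_1)\sin(\pi x_2)\sin(\pi x_3)$ in $Q$ and $\chi=0$ in $\RR^3\setminus Q$, so that
\[
\int_Q\chi^2=1\,,\qquad\int_Q\chi\nabla\chi=0\,,\qquad\int_Q|\nabla\chi|^2=3\pi^2\,.
\]
For $a\in\TT^3$, the function $x\mapsto\chi(x)v(x+a)$ is Lipschitz on $\RR^3$ and vanishes outside the open set $\{x\in Q\,:\,x+a\in D\}$. This set has volume $|D|$, because $Q$ is a fundamental domain up to a null set. Theorem \ref{thmFK} gives
\[
\pi^2\left(\frac{4\pi}{3|D|}\right)^{\frac23}\int_Q\chi(x)^2v(x+a)^2\,dx\le\int_Q\bigl|\chi(x)\nabla v(x+a)+v(x+a)\nabla\chi(x)\bigr|^2\,dx\,.
\]
We expand the square and integrate over $a\in\TT^3$. By Fubini's theorem and translation invariance, the left-hand side becomes that of \eqref{eqFK}, and the right-hand side becomes
\[
\int_Q\chi^2\int_{\TT^3}|\nabla v|^2+2\left(\int_Q\chi\nabla\chi\right)\cdot\left(\int_{\TT^3}v\nabla v\right)+\int_Q|\nabla\chi|^2\int_{\TT^3}v^2
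=\int_{\TT^3}|\nabla v|^2+3\pi^2\int_{\TT^3}v^2\,.\qedhere
\]
\end{proof}

This averaging is the one E.~H.~Lieb used in \cite{Lie83} to bound the first Dirichlet eigenvalue of the intersection of a Euclidean domain with a translate of another. It plays the role of the choice of a cutting plane in \cite{Len16}, itself inspired by \cite{BerMey82}. Cut-off functions are also combined with the Faber--Krahn inequality in \cite{Len19,ChaLen21}, to obtain asymptotic bounds on the number of nodal domains.

\begin{cor}\label{corNodal}
If $u$ is a real eigenfunction on $\TT^3$ with eigenvalue $4\pi^2n$, then
\[
\nu(u)\le F(n):=\frac{3}{4\pi}\,(4n+3)^{\frac32}\,.
\]
\end{cor}

\begin{proof}
Let $D$ be a nodal domain and $v=u\mathbf 1_D$. Since $u$ is smooth and vanishes on $\partial D$, the function $v$ is Lipschitz and $\nabla v=\mathbf 1_D\nabla u$ almost everywhere; no regularity of $\partial D$ is needed. Testing the eigenvalue equation against $v$, we find
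\[
\int_{\TT^3}|\nabla v|^2=\int_{\TT^3}\nabla u\cdot\nabla v=4\pi^2n\int_{\TT^3}uv=4\pi^2n\int_{\TT^3}v^2\,.
\]
Inequality \eqref{eqFK} now reads $\bigl(4\pi/(3|D|)\bigr)^{2/3}\le4n+3$, that is, $|D|\ge1/F(n)$. The result follows, since the nodal domains are disjoint and $|\TT^3|=1$.
\end{proof}

\section{Lower bounds on the counting function}
\label{secCount}

\begin{prop}\label{propCount}
We have $N(n)>2.1\,n^{3/2}$ for $n\ge19$. Moreover,
\[
N(3)\ge19\,,\qquad N(5)\ge33\,,\qquad N(7)\ge81\,,\qquad N(12)\ge171\,.
\]
\end{prop}

\begin{proof}
The first bound comes from Gauss's covering argument. If $n\ge19$, then $\sqrt3/2<\sqrt n/5$. A point $x$ with $|x|\le\frac45\sqrt n$ thus lies in a closed unit cube whose center $m\in\ZZ^3$ satisfies $|m|\le|x|+\sqrt3/2<\sqrt n$. Comparing volumes, we get
\[
N(n)\ge\frac{4\pi}{3}\left(\frac45\right)^3n^{\frac32}>2.1\,n^{\frac32}\,.
\]
For the other bounds, let $C_r=\{-r,\dots,r\}^3$. For $r\in\{2,3\}$, let $S_r$ consist of the $6\cdot9=54$ points having one coordinate equal to $\pm r$ and the other two in $\{-1,0,1\}$. Then
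\begin{itemize}
\item $|m|^2\le2$ on $C_1$ without its corners ($27-8=19$ points);
\item $|m|^2\le4$ on $C_1$ and at the six lattice points of length $2$ ($27+6=33$ points);
\item $|m|^2\le6$ on $C_1$ and on $S_2$ ($27+54=81$ points);
\item $|m|^2\le11$ on $C_2$ without its corners and on $S_3$ ($125-8+54=171$ points).\qedhere
\end{itemize}
\end{proof}

\section{Reduction to a single eigenvalue}
\label{secReduc}

\begin{lem}\label{lemReduc}
No eigenvalue $4\pi^2n$ with $n\ge3$ is Courant-sharp.
\end{lem}

\begin{proof}
By Corollary \ref{corNodal}, it suffices to check that $F(n)<N(n)+1$. If $n\ge19$, then $4n+3<4.16\,n$, and Proposition \ref{propCount} gives
\[
F(n)<\frac{3}{4\pi}\,(4.16\,n)^{\frac32}<2.1\,n^{\frac32}<N(n)\,.
\]
Since $F$ and $N$ are non-decreasing, the ranges $[3,4]$, $[5,6]$, $[7,11]$ and $[12,18]$ each require one comparison:
\begin{align*}
F(4)&<20\le N(3)+1\,,& F(6)&<34\le N(5)+1\,,\\
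F(11)&<82\le N(7)+1\,,& F(18)&<172\le N(12)+1\,.
\end{align*}
Indeed, these four values of $F$ are $19.77\ldots$, $33.49\ldots$, $76.92\ldots$ and $155.06\ldots$, respectively.
\end{proof}

We have $\kappa(0)=1$ and $\kappa(4\pi^2)=2$, so the eigenfunctions $1$ and $\cos(2\pi x_1)$ show that $0$ and $4\pi^2$ are Courant-sharp. Only $8\pi^2$ is left, and $\kappa(8\pi^2)=N(2)+1=8$.

\section{Courant's theorem on a quotient torus}
\label{secQuot}

The next bound is obtained in \cite{Len16} from a variant of Courant's theorem with symmetry, in the spirit of J.~Leydold \cite{Ley96}. We use the same translation, but we pass to the quotient, where the usual theorem applies.

\begin{lem}\label{lemQuot}
If $u$ is a real eigenfunction on $\TT^3$ with eigenvalue $8\pi^2$, then $\nu(u)\le4$.
\end{lem}

\begin{proof}
Let $\tau=(\frac12,\frac12,\frac12)$ and $M=\RR^3/(\ZZ^3+\ZZ\tau)$, a flat torus doubly covered by $\TT^3$. Since
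\[
e_m(x+\tau)=(-1)^{m_1+m_2+m_3}e_m(x)=(-1)^{|m|^2}e_m(x)\,,
\]
the $e_m$ with $|m|^2$ even form a basis of eigenfunctions on $M$. Hence $\lambda_2(M)=8\pi^2$, and $u$ descends to $M$, where it has at most two nodal domains by Theorem \ref{thmCourant}. The preimage of each of them under the double covering has at most two components.
\end{proof}

As $4<8$, the eigenvalue $8\pi^2$ is not Courant-sharp, and Theorem \ref{thmMain} is proved.

\end{document}
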